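# General Bianchi Type I Cosmology in Untruncated N=2, D=5 Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all Bianchi type I solutions of bosonic $N=2$, $D=5$ supergravity, allowing a non-diagonal metric, electric and magnetic fields, and an active Chern–Simons term. Every expanding solution tends at late times to a Kasner state or to one of four explicit self-similar states. The volume grows as $t^{s+o(1)}$ with $s=4/3$, $6/5$, $10/9$, $14/13$ or $1$, and algebraic conditions on the initial data decide which value occurs. The value $4/3$ is generic. The curvature is unbounded at the initial moment, except for a two-parameter family of solutions with a horizon, which we give in closed form.

## I. Introduction

Simple supergravity (SUGRA) in five dimensions is a small relative of $D=11$ SUGRA [1–3]. Its bosonic fields are the metric and one gauge potential, with a Chern–Simons coupling fixed by supersymmetry, and its toroidal reductions have hidden duality symmetries. It is therefore a natural place to ask which cosmologies a theory of this kind allows.

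The first answers came from a truncation to four-dimensional gravity with two scalars. Balbinot, Fabris and Kerner [4] found an isotropic solution whose scale factor is regular but whose fifth dimension collapses. Chen, Harko and Mak [5] integrated this truncation for a triaxial Bianchi type I metric. They found that only the isotropic solution avoids the initial singularity, and that the final anisotropy depends on an integration constant. Larger integrable sectors follow from the reduction to a three-dimensional sigma model [6,7], and further one-variable solutions appear in [8]. All these constructions restrict the metric or the gauge field.

With a general metric and an electric field, the approach to the singularity is expected to be chaotic [9,10]. The corresponding Hamiltonian and its relation to $G_2^{++}$ are given by Damour and Spindel [11]. Their model has no magnetic field, so the Chern–Simons term drops out. For the expanding direction, the closest work known to us is LeBlanc's study of non-diagonal magnetic Bianchi type I models in four dimensions [12]. We know of no determination of the late-time behavior of the full five-dimensional system.

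Our aim is to remove the truncation altogether and to answer the questions of [5] for every solution. We divide the initial data into five algebraically defined classes and find the late-time limit in each (Theorem 1). The solutions of [5] lie in the nowhere dense class with Kasner asymptotics. We also find all solutions with bounded curvature at the initial moment (Theorem 2).

Two known ideas are used. One is the type of monotone function developed for Bianchi models by Uggla and Heinzle [13]; see [14] for related convergence results with exponential potentials. The other is the $SL(2,\mathbb R)$ duality of the theory reduced on a circle [2,3]. We derive both in the form needed.

Section II contains the field equations and the definition of the classes. Section III determines the behavior at late and early times. Section IV discusses the physical consequences, and the Appendix gives the solutions with a horizon.

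## II. Field Equations, Invariant Subspaces and Consequences

### A. The equations

The bosonic Lagrangian is

$$
\hat{\mathcal L}=\sqrt{-\hat g}\left(\hat R-\tfrac14\hat F_{AB}\hat F^{AB}\right)-\frac1{12\sqrt3}\epsilon^{ABCDE}\hat F_{AB}\hat F_{CD}\hat B_E . \tag{1}
$$

With $f=\hat F/\sqrt3$, the field equations are

$$
\hat R_{AB}=\tfrac32f_{AC}f_B{}^C-\tfrac14\hat g_{AB}f_{CD}f^{CD},\qquad df=0,\qquad d{*f}=\pm f\wedge f,
$$

where the sign depends on the orientation. The most general configuration invariant under four spatial translations is

$$
d\hat s^2=-dt^2+g_{ij}(t)\,dy^idy^j,\qquad f=dt\wedge E(t)+B(t),\qquad i,j=1,\dots,4 . \tag{2}
$$

Any constant vector $\xi$ may generate the Kaluza–Klein circle, whose size is $\phi=|\xi|$. The model of [5] has $g$ diagonal, $B=0$, and $E$ and $\xi$ along one coordinate axis.

Put $V=\sqrt{\det g}$, $k=\frac12g^{-1}\dot g$ and $\theta=\operatorname{tr}k=\dot V/V$. Norms and indices refer to $g$, and $|B|^2=\frac12B_{ij}B^{ij}$. The Ricci tensor has components $\hat R_{00}=-\dot\theta-\operatorname{tr}k^2$, $\hat R_{0i}=0$ and $\hat R^i{}_j=(\dot k+\theta k)^i{}_j$. The Bianchi identity, the Gauss law and the $0i$ equations give

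$$
\dot B=0,\qquad B\wedge B=0,\qquad \iota_EB=0 . \tag{3}
$$

Thus, if $B\ne0$, its kernel is a constant plane $W$ containing $E$. Let $\Pi$ be the orthogonal projector on $W$. Let $\mathcal R$ be the rotation of $W$ by a right angle, in the sense fixed by $B$ and the Chern–Simons sign.

Introduce $d\tau=dt/V$, denote $d/d\tau$ by a prime, and set

$$
K=Vk,\qquad \Theta=V\theta,\qquad P=VE\ \ (\text{a vector}),\qquad b=V|B| .
$$

Here $b$ is a constant multiple of the area element of $W$. The remaining equations are

$$
g'=2gK,\qquad K'=\tfrac12|P|^2-\tfrac32P\otimes P+b^2\left(1-\tfrac32\Pi\right),\qquad P'=2b\,\mathcal RP, \tag{4}
$$

$$
\Theta^2-\operatorname{tr}K^2=\tfrac32\left(|P|^2+b^2\right). \tag{5}
$$

In particular $\Theta'=\frac12|P|^2+b^2$. If $H_i$ are the eigenvalues of $k$ and $H=\theta/4$, the anisotropy and deceleration parameters are

$$
A=\tfrac14\sum_i(H_i/H-1)^2,\qquad q=\frac d{dt}H^{-1}-1 .
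$$

If $\Theta$ vanishes once, (5) shows that the solution is static and flat. We exclude this case and orient time so that $\Theta>0$. Since $\operatorname{tr}K^2\ge\Theta^2/4$,

$$
\frac d{dt}\theta^{-1}=1-\frac{\Theta'}{\Theta^2}\in\left[\tfrac12,1\right]. \tag{6}
$$

By (5), $\theta$ bounds $k$, $E$ and $B$, so the solution continues as long as $\theta$ is finite. After a shift of $t$, it therefore exists exactly for $0<t<\infty$, with

$$
1/t\le\theta\le2/t,\qquad 1\le q\le3 .
$$

The variable $\sigma=\ln V$ runs over the whole real line.

Equation (5) also gives $H_i\ge-\theta/2\ge-1/t$. The conserved momentum of a causal geodesic then has norm $O(t)$ at late times. Hence all causal geodesics are future complete.

### B. Adapted frames

Let $W_0=W$ if $B\neq0$, and $W_0=\mathbb RP$ if $B=0$. This subspace is constant. By (4), $K(\tau)-K(\tau_0)$ is a multiple of the identity plus a map with image in $W_0$. It follows that:

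- the subspaces $W_0+KW_0+\dots+K^nW_0$ are constant;
- a subspace containing $W_0$ that is $K$-invariant at one time is so at all times;
- for $B\ne0$, the map $M:W\to\mathbb R^4/W$ induced by $K$ is constant.

Take a constant flag $L_1\subset L_2\subset L_3\subset L_4=\mathbb R^4$ and an orthonormal frame with $e_m\in L_m$. If $B\ne0$, we always take $L_2=W$ and $e_2=\mathcal Re_1$. Write the volume element of $L_m$ as $e^{x_1+\dots+x_m}$, so that $x_i'=K_{ii}$.

The frame components of a constant vector obey $\xi'=T\xi$, where $T$ is the upper triangular matrix with symmetric part $K$. In this frame (4) becomes

$$
K'=[T,K]+\tfrac12|P|^2-\tfrac32PP^{\mathsf T}+b^2\left(1-\tfrac32\Pi\right),\qquad
P'=TP+2b\mathcal RP,\qquad b'=(K_{11}+K_{22})b . \tag{7}
$$

The normalized variables $(K,P,b)/\Theta$ lie in a compact set and obey an autonomous polynomial system in $\sigma$.

Define the Lorentzian product $\langle u,v\rangle=\sum_iu_i\sum_jv_j-\sum_iu_iv_i$. Label the following nonnegative quantities by linear forms $w(x)$:

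$$
U_{x_j-x_i}=2K_{ij}^2\ \ (i<j),\qquad U_{x_i}=\tfrac32P_i^2,\qquad U_{x_1+x_2}=\tfrac32b^2 . \tag{8}
$$

Since $[T,K]_{ii}=2\sum_{j>i}K_{ij}^2-2\sum_{j<i}K_{ij}^2$, equations (5) and (7) give, for every constant $u$,

$$
\langle x',x'\rangle=U:=\sum_wU_w,\qquad \langle u,x''\rangle=\sum_ww(u)\,U_w . \tag{9}
$$

### C. Tridiagonal solutions and their duality

Suppose that $K$ is tridiagonal and $P=(P_1,P_2,0,0)$. Equations (7) preserve this form. Put $h_i=K_{ii}+\frac12K_{11}$ for $i=2,3,4$, and

$$
\mu=K_{11}+iP_1,\qquad Z=K_{12}^2+\tfrac34(P_2^2+b^2),\qquad \mathcal F=2K_{12}^2+\tfrac12(P_2^2-b^2)+2i(K_{12}-b)P_2 .
$$

Then (7) and (5) read

$$
\begin{aligned}
&h_2'=2K_{23}^2-Z,\qquad h_3'=2K_{34}^2-2K_{23}^2+Z,\qquad h_4'=Z-2K_{34}^2,\\
&K_{23}'=(h_3-h_2)K_{23},\qquad K_{34}'=(h_4-h_3)K_{34},\qquad \mu'=iP_1\mu+\mathcal F,\\
&K_{12}'=(K_{22}-K_{11})K_{12}-\tfrac32P_1P_2,\qquad P_2'=K_{22}P_2+2bP_1,\qquad b'=(K_{11}+K_{22})b,
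\end{aligned} \tag{10}
$$

$$
\Big(\sum h_i\Big)^2-\sum h_i^2=\tfrac32|\mu|^2+2Z+2K_{23}^2+2K_{34}^2 . \tag{11}
$$

The last line of (10) shows that

$$
J:=bK_{12}+\tfrac38P_2^2\qquad\text{satisfies}\qquad J'=2K_{22}J . \tag{12}
$$

If $b>0$ and $J=0$, we can write

$$
b=\rho\cos^2\varphi,\qquad P_2=\rho\sin2\varphi,\qquad K_{12}=-\tfrac32\rho\sin^2\varphi,
$$

with $\rho>0$ and $|\varphi|<\pi/2$. Define *dual* variables by keeping $h_i$, $K_{23}$, $K_{34}$ and setting

$$
\tilde b=0,\qquad \tilde P_2=\rho\cos\varphi,\qquad \tilde K_{12}=\tfrac32\rho\sin\varphi,\qquad \tilde\mu=-e^{-2i\varphi}\mu . \tag{13}
$$

The dual variables again solve (10) and (11). To see this, note that the last line of (10), for either set of variables, is equivalent to

$$
\begin{aligned}
(\tan\varphi)'&=P_1-K_{11}\tan\varphi=-\tilde P_1-\tilde K_{11}\tan\varphi,\\
(\ln\rho\cos\varphi)'&=h_2+\tfrac12\operatorname{Re}(e^{-2i\varphi}\mu).
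\end{aligned} \tag{14}
$$

This gives $P_1-2\varphi'=\tilde P_1$. Substitution also gives

$$
\tilde Z=Z=\tfrac34\rho^2(1+2\sin^2\varphi),\qquad
\tilde{\mathcal F}=-e^{-2i\varphi}\mathcal F=\tfrac12\rho^2\left(\cos^2\varphi+9\sin^2\varphi+3i\sin2\varphi\right).
$$

Hence the other equations are preserved. The map (13) is a bijection onto the purely electric tridiagonal solutions with $\tilde P_2>0$. This step uses the SUGRA value of the Chern–Simons coupling.

By (11), $|\mu|\le\frac23\sum h_i$. Since $\Theta=\sum h_i-\frac12K_{11}$, the ratio $\tilde\Theta/\Theta$ lies between $\frac12$ and $2$. The late-time limits of a solution and of its dual therefore correspond.

### D. The five classes

Call a solution a *chain* if $B\ne0$, $\dim(W+KW)=3$ and $W+KW+K^2W=\mathbb R^4$. For a chain we use the flag

$$
L_1=\ker M,\qquad L_2=W,\qquad L_3=W+KW .
$$

Then $K$ is tridiagonal with $K_{23}K_{34}\neq0$, and $J$ is defined. If $J=0$, we put $\Delta=\det(\tilde P,\tilde K\tilde P,\tilde K^2\tilde P,\tilde K^3\tilde P)$. The classes are:

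- $\mathcal C_1$: $B\ne0$ and $W+KW=\mathbb R^4$.
- $\mathcal C_2$: chains with $J\neq0$.
- $\mathcal C_3$: $B=0$ and $P,KP,K^2P,K^3P$ are independent.
- $\mathcal C_4$: chains with $J=0$ and $\Delta\ne0$.
- $\mathcal C_5$: all other solutions.

Each condition is independent of time and can be tested algebraically on any slice.

## III. General Behavior of the Solutions

### A. A monotone function

Let $u\in\mathbb R^4$ have $S:=\sum u_i>0$ and $N:=\langle u,u\rangle>0$. Assume that:

(a) $w(u)\le1$ whenever $U_w$ is not identically zero;

(b) $\langle u,\cdot\rangle=\sum_jc_jw_j$, where $c_j>0$, $w_j(u)=1$, and $U\ge ce^{2w_j(x)}$ along the solution for some $c>0$.

Put $z=\langle u,x\rangle$. Then $\sum c_j=N$, and a weighted geometric mean in (b) gives $U\ge ce^{2z/N}$.

The vector $x'$ lies in the closed forward cone, so $z'/\Theta$ lies between two positive constants. The reversed Cauchy–Schwarz inequality gives $z'^2\ge NU$, with equality only if $x'$ is parallel to $u$. Hence $z'e^{-z/N}\ge\sqrt{Nc}$. On the other hand, (9) gives

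$$
\left(\ln z'-\frac zN\right)'=-\frac{\mathcal D}{z'},\qquad
\mathcal D=\left(\frac{z'^2}N-U\right)+\sum_w\big(1-w(u)\big)U_w\ge0 . \tag{15}
$$

It follows that $\int^\infty\mathcal D\,\Theta^{-2}d\sigma<\infty$. The integrand is a polynomial in the normalized variables, so its derivative is bounded and it tends to zero.

The set of late-time limit points of the normalized solution is invariant, and $\mathcal D=0$ on it. On this set, therefore, $x'=u\Theta/S$, and $U_w=0$ whenever $w(u)<1$. Differentiating gives $x''=u\Theta'/S$. Pairing with $u$ and using (9) gives $\Theta'=\Theta^2/S$. In units where $\Theta=S$, every limit point thus satisfies

$$
K_{ii}=u_i,\qquad U_w=0\ \text{ if }w(u)<1,\qquad \sum_wU_w\,w=\langle u,\cdot\rangle . \tag{16}
$$

By invariance, a component that vanishes on the whole limit set also has zero derivative there.

### B. The classes $\mathcal C_1$, $\mathcal C_2$ and $\mathcal C_3$

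**Class $\mathcal C_1$.** Take any flag with $L_2=W$ and $u=(\frac12,\frac12,\frac32,\frac32)$. Condition (a) holds, and

$$
\langle u,x\rangle=6(x_1+x_2)+5\cdot\tfrac12(x_3+x_4-x_1-x_2).
$$

The block $m=(K_{\alpha a})$, with $\alpha=1,2$ and $a=3,4$, represents the constant invertible map $M$. So $|\det m|$ is a positive constant times $e^{x_3+x_4-x_1-x_2}$. Since $U\ge4|\det m|$ and $U\ge\frac32b^2$, condition (b) holds.

Equation (16) gives $P=0$, $K_{12}=K_{34}=0$ and $b=2$. It also shows that each row of $m$ has squared length $5/4$. By (7), the condition $K_{12}'=0$ reads $K_{13}K_{23}+K_{14}K_{24}=0$. Thus $m$ is $\sqrt5/2$ times an orthogonal matrix, which a change of $e_3,e_4$ turns into the identity.

**Class $\mathcal C_2$.** Take $u=(0,1,2,3)$. Condition (a) holds because $K$ is tridiagonal and $P\in W$. Moreover

$$
\langle u,x\rangle=6(x_1+x_2)+6x_2+7(x_3-x_2)+3(x_4-x_3).
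$$

By (10) and (12), the quantities $b^2$, $|J|$, $K_{23}^2$ and $K_{34}^2$ are positive multiples of $e^{2w_j(x)}$ for these four forms. Each is at most a constant times $U$, so (b) holds.

Equation (16) gives $P_1=0$, $2K_{23}^2=7$, $2K_{34}^2=3$ and

$$
\tfrac32b^2-2K_{12}^2=6,\qquad \tfrac32b^2+2K_{12}^2+\tfrac32P_2^2=12 .
$$

The condition $P_1'=0$ reads $(K_{12}-b)P_2=0$. The first relation excludes $K_{12}=b$. Hence $P_2=0$, $b^2=6$ and $2K_{12}^2=3$, and $K_{12}$ has the sign of $J$.

**Class $\mathcal C_3$.** Take $L_m=\operatorname{span}(P,\dots,K^{m-1}P)$ and $u=(1,2,3,4)$. Then $K$ is tridiagonal, $P=P_1e_1$, and

$$
\langle u,x\rangle=30x_1+21(x_2-x_1)+13(x_3-x_2)+6(x_4-x_3).
$$

By (10), the only nonzero $U_w$ belong to these four forms, and each is a positive multiple of $e^{2w(x)}$. So (a) and (b) hold. By (16), the four $U_w$ tend to $30$, $21$, $13$ and $6$.

### C. Solutions with an invariant hyperplane

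Suppose that $W_0$ and its images under powers of $K$ do not span $\mathbb R^4$. This covers all of $\mathcal C_5$ except the chains with $J=\Delta=0$.

Since $K$ is symmetric, there is an invariant hyperplane $L_3\supset W_0$. In an adapted frame $K_{14}=K_{24}=K_{34}=P_4=0$. Equation (9) with $u=(0,0,0,1)$ then shows that $\Theta-K_{44}$ is constant. The function $\Theta$ is nondecreasing, so there are two cases.

If $\Theta\to\infty$, then $K_{44}/\Theta\to1$. By (5), all other normalized components tend to zero. The limit is the Kasner state $(0,0,0,1)$.

If $\Theta$ is bounded, then $\tau\to\infty$, because $d\sigma=\Theta\,d\tau$. By (4), $|(\operatorname{tr}K^n)'|\le C_n\Theta'$, which is integrable, so the eigenvalues of $K$ converge. By (5), $|P|^2+b^2$ has a limit. This limit is zero because $\Theta'$ is integrable. The limit is again a Kasner state.

We shall need one refinement. If $B=0$ and $P,KP,K^2P$ span an invariant hyperplane, then $\Theta\to\infty$. Indeed, in the flag generated by $P$,

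$$
x_1+x_2+x_3=3x_1+2(x_2-x_1)+(x_3-x_2),
$$

and the three corresponding $U_w$ are positive multiples of $e^{2w(x)}$. Thus $\Theta^2\ge U\ge c\,e^{(x_1+x_2+x_3)/3}$. The derivative of $x_1+x_2+x_3$ is the constant $\Theta-K_{44}$, which is positive by (5). If $\Theta$ were bounded, $\tau$ would tend to infinity and contradict this inequality.

### D. Chains with $J=0$

The dual solution carries two constant flags: the original $L_m$, and $\tilde L_m=\operatorname{span}(\tilde P,\dots,\tilde K^{m-1}\tilde P)$ for $m\le3$. Since $\tilde P_2K_{23}K_{34}\neq0$, the tridiagonal form gives

$$
L_2=L_1+\tilde L_1,\qquad L_3=L_1+\tilde L_2,\qquad L_1\not\subset\tilde L_3 . \tag{17}
$$

Work first in the frame adapted to $\tilde L_m$. By Sections III B and III C, $T/\tilde\Theta$ converges to a triangular matrix $T_*$. For $\Delta=0$ this is $\operatorname{diag}(0,0,0,1)$. For $\Delta\neq0$, the matrix $10\,T_*$ is bidiagonal, with diagonal $(1,2,3,4)$ and superdiagonal $(\sqrt{42},\sqrt{26},\sqrt{12})$.

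A constant vector $\xi$ spanning $L_1$ has $\xi_4\ne0$. The ratios $\xi_i/\xi_4$ obey an inhomogeneous linear triangular system in $\tilde\sigma=\ln\tilde V$. Its coefficients converge, and its diagonal coefficients have negative limits. The ratios therefore converge to the equilibrium of the limiting system.

Thus $e_1$ tends to the eigenvector of $T_*$ with the largest eigenvalue. This vector is not in $\tilde L_3$, so by (17) the whole frame $e_m$ converges. Hence the normalized dual variables converge in the frame $e_m$ as well.

**The case $\Delta=0$.** Here $\tilde K/\tilde\Theta\to\operatorname{diag}(1,0,0,0)$ in the frame $e_m$, and $\tilde P/\tilde\Theta\to0$. So $\rho/\tilde\Theta\to0$, and (14) becomes

$$
\frac{d\tan\varphi}{d\tilde\sigma}=-(1+o(1))\tan\varphi+o(1).
$$

Therefore $\varphi\to0$. By (13), $\mu/\tilde\Theta\to-1$ and $h_i/\tilde\Theta\to\frac12$. The original solution tends to the Kasner state $(-\frac12,\frac12,\frac12,\frac12)$.

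**The case $\Delta\neq0$.** Use units with $\tilde\Theta=10$. The limiting dual state is stationary after normalization, so each of its variables satisfies $X'=X$.

The eigenvector is $(\sqrt{364},\sqrt{78},\sqrt{12},1)$, of squared length $455$. Since $|\tilde P|^2=20$, this gives $\tilde P_1^2=20\cdot364/455=16$ and $\tilde P_2=2$. In particular $\tilde P_2\neq0$, so $\varphi$ converges inside $(-\pi/2,\pi/2)$ and the original variables converge too.

By (17), the diagonal of $\tilde K$ in the frame $e_m$ is $(4,1,2,3)$. Hence $(h_2,h_3,h_4)=(3,4,5)$. Stationarity in (14) gives $\tan\varphi=-\tilde P_1/4=\pm1$, and we choose the upper sign by reversing $e_1,e_2$ if necessary. Then $\rho=2\sqrt2$, $Z=12$ and $\mu=-4-4i$. Finally, $h_2'=h_2$ and $h_4'=h_4$ give $2K_{23}^2=15$ and $2K_{34}^2=7$.

### E. The late-time classification

The limits found above are listed below, in units where $\Theta=S$. Components not shown vanish.

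| Class | $S$ | $K_{ii}=u_i$ | Off-diagonal entries of $K$ | $(P_1,P_2)$ | $b$ |
|---|---|---|---|---|---|
| $\mathcal C_1$ | $4$ | $(\frac12,\frac12,\frac32,\frac32)$ | $K_{13}=K_{24}=\frac{\sqrt5}2$ | $(0,0)$ | $2$ |
| $\mathcal C_2$ | $6$ | $(0,1,2,3)$ | $K_{i,i+1}=\frac1{\sqrt2}(\pm\sqrt3,\sqrt7,\sqrt3)$ | $(0,0)$ | $\sqrt6$ |
| $\mathcal C_3$ | $10$ | $(1,2,3,4)$ | $K_{i,i+1}=\frac1{\sqrt2}(\sqrt{21},\sqrt{13},\sqrt6)$ | $(\sqrt{20},0)$ | $0$ |
| $\mathcal C_4$ | $14$ | $(-4,5,6,7)$ | $K_{i,i+1}=\frac1{\sqrt2}(-3,\sqrt{15},\sqrt7)$ | $(-4,2\sqrt2)$ | $\sqrt2$ |

Substitution shows that each row satisfies (5), and that (7) reduces to $X'=X$. Each row is thus an exact self-similar solution, with spatial metric $|t^{T/(S-1)}dy|^2$, and no class is empty. In each row $\Theta'/\Theta^2=1/S$, so (6) gives $t\theta\to S/(S-1)$.

Class $\mathcal C_1$ is open. Equation (5) only determines the trace of $K$, while $\det m$ is a nonzero polynomial in its free traceless part. So $\mathcal C_1$ is dense and of full measure among the data with $B\neq0$. Data with $B=0$ are limits of such data: add a small $B$ whose kernel contains $P$, and adjust the trace. We have proved the following.

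**Theorem 1.** *Consider any expanding solution of (1) of the form (2), as $t\to\infty$.*

1. *In the classes $\mathcal C_1,\dots,\mathcal C_4$, the quantities $(S-1)\,t\,(k,E,|B|)$ converge, in a suitable orthonormal frame, to the values $(K,P,b)$ of the table.*
2. *In the class $\mathcal C_5$, the ratios $|E|/\theta$ and $|B|/\theta$ tend to zero, and the ratios $H_i/\theta$ tend to vacuum Kasner exponents.*
3. *Consequently $t\theta\to s$ and $V=t^{s+o(1)}$, where $s=\frac43,\frac65,\frac{10}9,\frac{14}{13},1$ in the five classes respectively.*
4. *The class $\mathcal C_1$ is open and dense in the set of all initial data.*

The generic attractor has the simple form

$$
d\hat s^2=-dt^2+t^{1/3}\sum_{\alpha=1,2}\left(dy^\alpha+\sqrt5\,t^{1/3}dy^{\alpha+2}\right)^2+t\left[(dy^3)^2+(dy^4)^2\right],\qquad
\hat F=\frac2{\sqrt3}\,dy^3\wedge dy^4 . \tag{18}
$$

### F. The initial moment

For the metric (2), $\hat R_{0ijk}=0$. The Kretschmann scalar is therefore a sum of squares of orthonormal curvature components. Suppose that it is bounded as $t\to0$. Then $\hat R_{00}=|E|^2+\frac12|B|^2$ is bounded, and so are the $2\times2$ minors of $k$, which are the components $\hat R_{ijkl}$.

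Use an orthonormal frame parallel along $\partial_t$, and regard $B$ as an antisymmetric matrix. The equations become

$$
\dot k=-\theta k+\mathcal S(E,B),\qquad \dot E=(k-\theta)E+\mathcal Q(E,B),\qquad \dot B=-kB-Bk, \tag{19}
$$

where $\mathcal S$ and $\mathcal Q$ are quadratic with constant coefficients.

We have $d\ln\Theta/dt=\operatorname{tr}\mathcal S/\theta=O(t)$. Hence $\Theta=\Theta_0+O(t^2)$ with $\Theta_0>0$, and $V=\Theta_0t\,(1+O(t^2))$. Next, $d(Vk)/dt=V\mathcal S=O(t)$. It follows that $k=\Pi_0/t+O(t)$, where $\Pi_0$ is a constant symmetric matrix of unit trace. Since the minors of $k$ are bounded, $\Pi_0=vv^{\mathsf T}$ for a unit vector $v$.

Put $\kappa=k-\Pi_0/t$. The bounded function $X=(\kappa,E,B)$ satisfies $\dot X=-\Lambda X/t+Q(X)$, where $Q$ is quadratic and

$$
\Lambda X=\big(\kappa+(\operatorname{tr}\kappa)\Pi_0,\ (1-\Pi_0)E,\ \Pi_0B+B\Pi_0\big).
$$

The operator $\Lambda$ is diagonalizable with eigenvalues $0,1,2$. Integrating $d(t^\Lambda X)/dt=t^\Lambda Q(X)$ from $t=0$ gives

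$$
X(t)=X_0+\int_0^t(t_1/t)^\Lambda\,Q(X(t_1))\,dt_1,\qquad X_0\in\ker\Lambda . \tag{20}
$$

By Gronwall's inequality, there is at most one bounded solution for each $X_0$.

An element of $\ker\Lambda$ consists of a vector $E_0$ along $v$ and a two-form $B_0$ on the three-space $v^\perp$. Up to a rotation, it is fixed by $|E_0|$ and $|B_0|$. These two numbers therefore determine the solution up to isometry. The Appendix constructs a solution that is regular at $t=0$ for every pair of values. This proves the second result.

**Theorem 2.** *For an expanding solution of (1) of the form (2), exactly one of the following holds.*

1. *The Kretschmann scalar is unbounded as $t\to0$.*
2. *The solution is isometric to a member of the two-parameter family (A3)–(A4), and it extends analytically through a Killing horizon at $t=0$.*

In the first case the curvature is unbounded along every past-inextendible causal geodesic, since it depends only on $t$. Together with future completeness, this excludes any $C^2$ extension by the standard argument [15].

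## IV. Discussion and Concluding Remarks

**Anisotropy.** The final values of the anisotropy and deceleration parameters follow from the table.

| | $\mathcal C_1$ | $\mathcal C_2$ | $\mathcal C_3$ | $\mathcal C_4$ | $\mathcal C_5$ |
|---|---|---|---|---|---|
| $A$ | $3/2$ | $2$ | $9/5$ | $108/49$ | $3$ |
| $q$ | $2$ | $7/3$ | $13/5$ | $19/7$ | $3$ |

No solution isotropizes in five dimensions, and $\lim A\ge3/2$ is sharp. In the first four classes the limiting state contains no continuous parameter.

In those classes the four-dimensional Universe does not isotropize either, whichever circle is chosen. Its expansion tensor is the compression of $k$ to $\xi^\perp$. By eigenvalue interlacing, the spread of its eigenvalues is at least the gap between the two middle eigenvalues of $k$. This gap remains a fixed fraction of $\theta$. In $\mathcal C_1$ the limiting $K$ has the double eigenvalues $1\pm\sqrt6/2$. In the next three classes it is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple.

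**The fifth dimension.** In each row of the table $u_1\le\dots\le u_4$. Solving the triangular system $\xi'=T\xi$ from its last nonzero component upward gives

$$
\phi=t^{\,u_m/(S-1)+o(1)}\qquad\text{for }\xi\in L_m\setminus L_{m-1}.
$$

For generic data the fifth dimension therefore grows, as $t^{1/6+o(1)}$ if $\xi\in W$ and as $t^{1/2+o(1)}$ otherwise. The late-time collapse of $\phi$ in the solutions of [4,5] is removed by an arbitrarily small generic perturbation. Outside $\mathcal C_5$, collapse occurs only in $\mathcal C_4$ with $\xi\in L_1$.

In $\mathcal C_2$ with $\xi\in L_1$, the fifth dimension is stabilized. By (10) and (12), $\phi^2J/b^2$ is constant, and by the table $|J|/b^2\to\frac12$. Thus

$$
\lim_{t\to\infty}\phi^2=\frac{2\phi^2|J|}{b^2},
$$

where the right side may be evaluated on any slice. This is a cosmological analogue of the attractor mechanism for black holes [16].

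**Inflation.** The bound $q\ge1$ holds in five dimensions at all times. The corresponding statement in [5] for the four-dimensional string frame needs a small correction. In the notation of that paper, $q$ has the sign of $\alpha^2+\alpha\sin\zeta+\sin^2\zeta-1$. This is negative at $\sin\zeta=-\alpha/2$ when $1\le\alpha<2/\sqrt3$, so those solutions have a transient accelerating phase.

**Scope.** The results cover every solution of the form (2), but they do not give a closed formula for the general one. We have not described the oscillations near the singularity [9–11], and we make no claim about inhomogeneous perturbations.

## Appendix: Exact Form of the Solutions with a Horizon

Let $\beta>0$, $\epsilon\ge0$ and $r=e^{2\tau}$. Define

$$
Y_1=1+\beta r,\qquad Y_2=Y_1^2+\epsilon r\left(1+\tfrac14\beta r\right),\qquad Y_3=Y_1^3+\tfrac94\beta\epsilon r^2 .
$$

These satisfy $Y_1Y_2=Y_3+\epsilon r(1-\frac12\beta r)^2$. We start from a diagonal electric solution of the kind found in [5]:

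$$
\tilde g=\operatorname{diag}\left(Y_1/r,\ r/Y_1^2,\ rY_1,\ rY_1\right),\qquad \tilde P=2\sqrt\beta\,\partial_2 . \tag{A1}
$$

With $\eta=\beta r/Y_1$, it has $\tilde K=\operatorname{diag}(\eta-1,1-2\eta,1+\eta,1+\eta)$ and $|\tilde P|^2=2\eta'=4\eta(1-\eta)$. Equations (4) and (5) follow at once.

Let $L_1$ be spanned by $\partial_1+\frac32\sqrt{\beta\epsilon}\,\partial_2$, let $L_2=\operatorname{span}(\partial_1,\partial_2)$, and let $L_3=L_2+\mathbb R\partial_3$. In the adapted frame the solution is tridiagonal, with $K_{23}=K_{34}=0$ and

$$
e^{2\tilde x_1}=\frac{Y_3}{rY_1^2},\qquad
\tilde P_2=2\sqrt{\frac{\beta rY_1}{Y_3}},\qquad
\tan\varphi=\frac{2\tilde K_{12}}{3\tilde P_2}=\left(1-\tfrac12\beta r\right)\sqrt{\frac{\epsilon r}{Y_3}} . \tag{A2}
$$

In particular $\cos^2\varphi=Y_3/(Y_1Y_2)$.

We now invert (13). Equation (14) gives $K_{11}+\tilde K_{11}=(\ln\cos^2\varphi)'$. We may therefore take $e^{x_1+\tilde x_1}=\cos^2\varphi$ and $x_i+\frac12x_1=\tilde x_i+\frac12\tilde x_1$ for $i\ge2$. This fixes the scale factors. The remaining variables are

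$$
b=\tilde P_2\cos\varphi=2\sqrt{\beta r/Y_2},\qquad P_2=2b\tan\varphi,\qquad P_1=e^{-x_1}\psi',\qquad \psi:=e^{x_1}\tan\varphi .
$$

The off-diagonal metric function $\nu$ obeys $\nu'=2K_{12}e^{x_2-x_1}$, that is,

$$
\frac{d\nu}{dr}=-3\sqrt\beta\,\epsilon\left(1-\tfrac12\beta r\right)^2\frac{Y_2}{Y_3^2}.
$$

The result is, for $0<r<\infty$,

$$
d\hat s^2=-\frac{Y_2}{4r}dr^2+\frac{rY_3}{Y_2^2}\left(dy^1+\nu\,dy^2\right)^2+\frac{Y_2}{Y_3}(dy^2)^2+Y_2\left[(dy^3)^2+(dy^4)^2\right], \tag{A3}
$$

$$
\frac{\hat F}{\sqrt3}=d\psi\wedge\left(dy^1+\nu\,dy^2\right)+2\sqrt\beta\left(\frac{\psi Y_2}{rY_3}\,dr\wedge dy^2\pm dy^3\wedge dy^4\right), \tag{A4}
$$

where the sign is fixed by the orientation, and

$$
\psi=\frac{\sqrt\epsilon\,r\left(1-\frac12\beta r\right)}{Y_2},\qquad
\nu=-\frac{3\sqrt\beta\,\epsilon\,r\left[1+\frac12(\beta+\epsilon)r+\frac14\beta^2r^2\right]}{Y_3}.
$$

These expressions are analytic in $\sqrt\beta$, so they solve the field equations for $\beta=0$ as well. As $r\to0$, we have $|E|^2\to4\epsilon$ and $|B|^2\to4\beta$. All pairs $(|E_0|,|B_0|)$ therefore occur.

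To cross $r=0$, put $dy^1=d\bar y+Y_2^{3/2}dr/(2r\sqrt{Y_3})$. The first two terms of (A3) become

$$
\frac{rY_3}{Y_2^2}\left(d\bar y+\nu\,dy^2\right)^2+\sqrt{\frac{Y_3}{Y_2}}\;dr\left(d\bar y+\nu\,dy^2\right).
$$

The metric is now analytic and nondegenerate at $r=0$, which is a Killing horizon of $\partial_{\bar y}$. The field (A4) is analytic there too, because $\psi/r$ is.

For $\beta=0$ we recover the isotropic solution of [4], and for $\beta=\epsilon=0$ the flat Kasner metric. The general member is a planar analogue of the non-rotating charged black strings of [17], which were also generated by duality. What Theorem 2 adds is that no other expanding Bianchi type I solution has bounded curvature at the initial moment.
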